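\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{{\mathcal D}}
\newcommand{\Col}{{\mathcal C}}
\newcommand{\Nev}{{\mathcal N}}
\newcommand{\Den}{{\mathcal S}}
\newcommand{\Sp}{{\mathfrak M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Noncommutative function theory and fractions]{Noncommutative function theory and fractions: Douglas algebras and the Nevanlinna class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a maximal subdiagonal subalgebra of a finite von Neumann algebra $M$. We show that every norm closed algebra between $A$ and $M$ is the sum of $A$ and a $C^*$-algebra, and consists of fractions whose denominators are inner columns of length two. Inner unitaries do not suffice in general. If $M$ is commutative, we prove that these algebras are determined by their maximal ideal spaces. This extends the spectral form of the Chang--Marshall theorem to all weak* Dirichlet algebras. We also construct the Nevanlinna class of $A$. A log-integrable operator is a left fraction of analytic operators if and only if it is a right fraction, and if and only if it satisfies Jensen's inequality up to a constant. Thus noncommutative $H^\infty$ satisfies an Ore condition, even for free groups, and Jensen's formula and Nevanlinna's first main theorem hold for its fractions.
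\end{abstract}

\maketitle

\section{Introduction}

Arveson's subdiagonal algebras \cite{AIOA} are the noncommutative counterpart of the weak* Dirichlet algebras of \cite{SW}. With \cite{BL}, Blecher and Labuschagne completed the transfer to this setting of the basic abstract Hardy space theory of the 1960's. On the unit disc, two further parts of the theory come from \emph{dividing} by analytic functions. If the quotients are required to be bounded, one obtains the Douglas algebras, and the theorem of Chang and Marshall \cite{Ch,Ma} says that these are all of the closed algebras between $H^\infty$ and $L^\infty$. If unbounded quotients are allowed, one obtains the Nevanlinna class.

There is an obstacle to generalizing each of these. The proofs of the Chang--Marshall theorem use the geometry of the disc, which is missing already for weak* Dirichlet algebras. For the Nevanlinna class the obstacle is algebraic. A subdiagonal algebra may contain a free algebra, and so there is no evident reason for two fractions to have a common denominator, or for a left fraction to be a right fraction. In this paper we develop a theory of both kinds of fractions, with no restriction on the subdiagonal algebra.

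Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $A$ is a \emph{maximal subdiagonal} subalgebra of $M$. Thus $A$ is unital and weak* closed, $A+A^*$ is weak* dense in $M$, and the trace preserving conditional expectation $\Phi$ onto $\D=A\cap A^*$ is multiplicative on $A$. We write $A_0=A\cap{\rm Ker}(\Phi)$, we write $[\,\cdot\,]_2$ for closure in $L^2(M)$, and $H^2=[A]_2$. If $\D=\mathbb C1$ then $A$ is \emph{antisymmetric}, and if in addition $M$ is commutative then $A$ is a \emph{weak* Dirichlet algebra}. A \emph{closed superalgebra} is a norm closed algebra $B$ with $A\subset B\subset M$.

In Section 2 we show that every element of a closed superalgebra $B$ has the form $c_1^*a_1+c_2^*a_2$, where $a_j,c_j\in A$, $c_j^*\in B$, and $c_1^*c_1+c_2^*c_2=1$. Moreover, multiplying the element by the column $(c_j)$ makes it analytic, up to an arbitrarily small error in norm. This gives a formula for the distance to $B$, a theorem of Hartman type, and a unique extension theorem for bounded homomorphisms. In Section 3 we prove that $B=A+(B\cap B^*)$. In Section 4 we prove that the closed superalgebras of a weak* Dirichlet algebra are determined by their maximal ideal spaces. Section 5, which may be read independently, contains our theorem on the Nevanlinna class. It says that the least `number of poles' of an operator is the same whether it is computed from left fractions or from right fractions, and that this number is given by the best constant in a Jensen inequality.

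Let us be precise about the relation with the classical results. Douglas asked whether every closed superalgebra of $H^\infty$ of the disc is generated by $H^\infty$ and conjugates of inner functions. Chang \cite{Ch} showed that an algebra generated in this way is the only closed superalgebra with its maximal ideal space. Marshall \cite{Ma} showed that every closed superalgebra shares its maximal ideal space with such an algebra. For a subdiagonal algebra, Douglas's question with inner unitaries has a negative answer (Proposition \ref{example}). Our replacement by columns is, on the disc, a weaker statement than Marshall's. It is nonetheless enough to yield the spectral classification of all closed superalgebras, with no use of Blaschke products or Carleson contours. We do not know whether scalar inner functions suffice for every weak* Dirichlet algebra. On the disc, the result of Section 3 is due to Chang \cite{Ch2}. See \cite[Chapter IX]{Gar} for all of this theory. The earlier work that we know of on superalgebras in the abstract setting, such as \cite{N}, concerns the weak* closed ones.

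Algebras of log-integrable operators were introduced in \cite{HS}, and are compared with the classical Nevanlinna class in \cite{DSZ}. There are also Smirnov classes for the free Hardy space \cite{JM}, but that setting has no trace, and its methods are different.

We will use the following facts. Note that $M_n(A)$, the opposite algebra of $A$, and $eAe$ for a nonzero projection $e\in\D$, are again maximal subdiagonal.
\begin{enumerate}
\item[(F1)] $L^2(M)=[A_0]_2\oplus L^2(\D)\oplus[A_0^*]_2$, and $A=\{x\in M:\tau(xA_0)=0\}=M\cap H^2$ \cite{AIOA,E}.
\item[(F2)] (Factorization.) Every positive invertible element of $M$ equals $a^*a$, and also $bb^*$, for some $a,b$ in the group $A^{-1}$ of invertible elements of $A$ \cite{AIOA}.
\item[(F3)] The operators $x$ affiliated with $M$ with $\tau(\log^+|x|)<\infty$ form a $*$-algebra $L_{\log}(M)$. The Fuglede--Kadison determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on it, and $x$ is invertible in $L_{\log}(M)$ if and only if $\Delta(x)>0$. Also $\Delta(x)\le\Vert x\Vert_2$ for $x\in L^2(M)$. If $\Delta_2$ is the determinant for the trace ${\rm Tr}\otimes\tau$ on $2\times2$ matrices, then $\Delta_2$ of a triangular matrix is the product of the determinants of its diagonal entries \cite{HS}.
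\item[(F4)] For $h\in L^1(\D)_+$, $\Delta(h)$ is the infimum of $\tau(dh)$ over positive invertible $d\in\D$ with $\Delta(d)=1$ \cite{AIOA,BL2}.
\item[(F5)] (Jensen's inequality.) $\Delta(\Phi(a))\le\Delta(a)$ for $a\in A$ \cite{AIOA,Lab}.
\end{enumerate}

\section{Inner columns and the Douglas problem}

We write $A^n$ and $M^n$ for the spaces of columns of length $n$, with the norm $\Vert y\Vert=\Vert\sum_jy_j^*y_j\Vert^{1/2}$. An \emph{inner column} is an element $c\in A^n$ with $c^*c=1$. For a closed superalgebra $B$, let $\Col(B)$ be the set of inner columns $c$, of any length, with $c_j^*\in B$ for every $j$. The columns of length one in $\Col(B)$ are the inner unitaries which are invertible in $B$. We first observe that there may be too few of these.

\begin{proposition}\label{example}
There is an antisymmetric maximal subdiagonal algebra $A$ such that $A$ and the adjoints of the unitaries in $A$ do not generate $M$, even as a weak* closed algebra.
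\end{proposition}

\begin{proof}
Let $E$ be the upper half of the unit circle, with normalized arc length. Let $M=M_2(L^\infty(E))$, and let $A$ consist of the functions
$$z\mapsto\begin{bmatrix}f(z)&g(z)\\0&f(-z)\end{bmatrix},\qquad f\in H^\infty(\mathbb T),\ g\in L^\infty(E).$$
The normalized trace of this element is $f(0)$. The diagonal matrices in $M$ form a copy of $L^\infty(\mathbb T)$, and it follows that $A$ is maximal subdiagonal and antisymmetric. A triangular unitary matrix is diagonal. Hence $A$ and the adjoints of its unitaries generate an algebra of upper triangular matrices.
\end{proof}

The first step of the next proof, the reduction to a unitary, is the one which is used on the disc \cite[Chapter IX]{Gar}.

\begin{theorem}\label{douglas}
Let $B$ be a closed superalgebra of $A$.
\begin{enumerate}
\item[(a)] Given $x\in B$ and $\epsilon>0$, there are $c\in\Col(B)$ of length two and $a\in A^2$ with
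$$x=c^*a\qquad\mbox{and}\qquad\Vert cx-a\Vert<\epsilon.$$
\item[(b)] Given $x_1,\dots,x_k\in B$ and $\epsilon>0$, there is $c\in\Col(B)$, of some length $n$, with $\dist(cx_i,A^n)<\epsilon$ for all $i$.
\item[(c)] For every $x\in M$,
$$\dist(x,B)=\inf\{\dist(cx,A^n):n\ge1,\ c\in\Col(B)\cap A^n\}.$$
The infimum is unchanged if we allow only $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $\lambda>\Vert x\Vert$, so that $x+\lambda$ is invertible in $B$. By (F2) there is $h\in A^{-1}$ with $h^*h=(x+\lambda)^*(x+\lambda)$. Then $w=(x+\lambda)h^{-1}$ is an isometry which is invertible in $B$. Thus $w$ is unitary, and both $w$ and $w^*$ lie in $B$. For $0<r<1$ the matrix
$$P=\begin{bmatrix}1&rw\\rw^*&1\end{bmatrix}$$
is positive and invertible, and it belongs to $M_2(B)$. Applying (F2) to $M_2(A)$, write $P=G^*G$ with $G\in M_2(A)^{-1}$. Then $G^*=PG^{-1}\in M_2(B)$. Therefore the two columns $c,c'$ of $G$ belong to $\Col(B)$, and $c^*c'=rw$.

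Set $a=r^{-1}c'h-\lambda c\in A^2$. Then $c^*a=wh-\lambda=x$, and $cx-a=(cw-r^{-1}c')h$. Since
$$(cw-r^{-1}c')^*(cw-r^{-1}c')=(r^{-2}-1)1,$$
it remains only to take $r$ close to $1$.

(b) We use induction on $k$. Suppose that $c\in\Col(B)$, of length $n$, works for $x_1,\dots,x_{k-1}$. By (a), choose $c^{(j)}\in\Col(B)$ of length two with $\dist(c^{(j)}c_jx_k,A^2)<\epsilon/n$. Let $C$ be the block diagonal $2n\times n$ matrix with blocks $c^{(j)}$. This is an isometry with entries in $A$. Hence $Cc\in\Col(B)$ works for all of $x_1,\dots,x_k$.

(c) If $c\in\Col(B)\cap A^n$ and $a\in A^n$, then $c^*a\in B$, and $\Vert x-c^*a\Vert\le\Vert cx-a\Vert$. Conversely, given $y\in B$, choose $c$ and $a$ for $y$ as in (a). Then $\Vert cx-a\Vert<\Vert x-y\Vert+\epsilon$.
\end{proof}

In the noncommutative Beurling theorem of \cite{BL3}, the role of inner functions is played by partial isometries $u$ with $u^*u\in\D$. If the diagonal has enough room, then Douglas's question has a positive answer for these. The next result applies, for example, whenever $\D$ is of type II$_1$.

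\begin{corollary}
Suppose that $\D$ contains a unital copy of $M_k$ for some $k\ge2$. Then every closed superalgebra $B$ is generated, as an algebra, by $A$ and the adjoints of the partial isometries $u\in A$ with $u^*u\in\D$ and $u^*\in B$.
\end{corollary}

\begin{proof}
Let $(e_{ij})$ be the matrix units, and put $e=e_{11}$. Since $B=\sum_{i,j}e_{i1}(eBe)e_{1j}$, it suffices to generate $eBe$, which is a closed superalgebra of $eAe$. If $c\in\Col(eBe)$ has length two, put $u=c_1+e_{21}c_2\in A$. Then $u^*u=e$, $u^*\in B$, and $c_j^*=u^*e_{j1}$. Now apply Theorem \ref{douglas}(a).
\end{proof}

The unique extension results of \cite{BL} concern positive or norm preserving extensions. For multiplicative extensions, boundedness is enough.

\begin{corollary}
Let $\pi,\rho$ be bounded unital homomorphisms from a closed superalgebra $B$ into a Banach algebra, and let $T$ be an element of that algebra. If $\pi(x)T=T\rho(x)$ for all $x\in A$, then the same holds for all $x\in B$. In particular, $\pi$ is determined by its restriction to $A$.
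\end{corollary}

\begin{proof}
The bounded linear map $\theta(x)=\pi(x)T-T\rho(x)$ vanishes on $A$, and $\theta(bx)=\pi(b)\theta(x)$ for $b\in A$ and $x\in B$. With $c$ and $a$ as in Theorem \ref{douglas}(a),
$$\theta(x)=\sum_{j=1}^2\pi(c_j^*)\,\theta(c_jx-a_j).$$
Hence $\Vert\theta(x)\Vert\le2\Vert\pi\Vert\Vert\theta\Vert\epsilon$ for every $\epsilon>0$.
\end{proof}

Let $P_-$ be the projection of $L^2(M)$ onto $[A_0^*]_2$. The \emph{Hankel operator} of $x\in M$ is $H_x\xi=P_-(x\xi)$, for $\xi\in H^2$. For $B=H^\infty+C(\mathbb T)$, the next result is the classical formula for the essential norm of a Hankel operator, which contains Hartman's theorem.

\begin{corollary}
If $B$ is a closed superalgebra and $x\in M$, then
$$\dist(x,B)=\inf\Big\Vert H_x-\sum_{i=1}^kH_{y_i}T_i\Big\Vert,$$
the infimum being over $k\ge1$, $y_i\in B$, and bounded operators $T_i$ on $H^2$.
\end{corollary}

\begin{proof}
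For a column $y\in M^n$ let $H_y$ be the column $(H_{y_j})$. We first recall the usual proof of Nehari's formula $\dist(y,A^n)=\Vert H_y\Vert$. The inequality $\ge$ is clear. By (F1) and duality, $\dist(y,A^n)$ is the supremum of $|\tau(fy)|$ over rows $f$ with entries in $A_0$ and $\tau((ff^*)^{1/2})<1$. Given such an $f$, choose $h\in A^{-1}$ with $hh^*=(ff^*+\eta)^{1/2}$, where $\eta>0$ is so small that $\Vert h\Vert_2\le1$. The row $g=h^{-1}f$ has entries in $A_0$, and $\sum_j\Vert g_j\Vert_2^2=\tau(ff^*(hh^*)^{-1})\le1$. Thus
$$|\tau(fy)|=\Big|\sum_j\langle H_{y_j}h,g_j^*\rangle\Big|\le\Vert H_y\Vert,$$
which proves the formula.

Taking $k=1$ and $T_1=I$ shows that the infimum in the statement is at most $\dist(x,B)$. Conversely, given $y_i$ and $T_i$, choose $c$ for $y_1,\dots,y_k$ by Theorem \ref{douglas}(b). The map $S\xi=(P_-(c_j\xi))_j$ is a contraction, and $SH_y=H_{cy}$ for all $y\in M$. By Theorem \ref{douglas}(c),
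$$\dist(x,B)\le\Vert H_{cx}\Vert\le\Big\Vert H_x-\sum_iH_{y_i}T_i\Big\Vert+\epsilon\sum_i\Vert T_i\Vert.$$
Now let $\epsilon\to0$.
\end{proof}

\section{Closed superalgebras and $C^*$-algebras}

On the disc, a coset of $H^\infty$ of small norm contains a unimodular function of a special kind. This goes back to Nevanlinna, and to Adamyan, Arov and Krein (see \cite[Chapter IV]{Gar}). We will find the noncommutative version that we need as a fixed point. Let
$$\Omega=\{a\in A^{-1}:\Vert a\Vert\le2,\ \Vert a^{-1}\Vert\le2,\ \Phi(a)\ge0\}.$$
This set is complete in the $L^2$-metric, since $A$ is weak* closed and inversion is $L^2$-Lipschitz on $\Omega$.

\begin{lemma}\label{lip}
If $b\in M$ and $\frac14\le b\le4$, then there is a unique $R(b)\in\Omega$ with $R(b)^*R(b)=b$. For two such elements $b,b'$ we have
$$\Vert R(b)-R(b')\Vert_2\le72\,\Vert b-b'\Vert_2.$$
\end{lemma}

\begin{proof}
Write $b=a^*a$ with $a\in A^{-1}$. Then $\Phi(a)$ is invertible in $\D$, with inverse $\Phi(a^{-1})$. Multiplying $a$ on the left by a unitary in $\D$, we may assume that $a\in\Omega$.

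Now let $a,a'\in\Omega$, and put $b=a^*a$, $b'=a'^*a'$ and $g=a'a^{-1}$. Then
$$e:=g-(g^{-1})^*=(a'^{-1})^*(b'-b)a^{-1},$$
so that $\Vert e\Vert_2\le4\Vert b-b'\Vert_2$. The component of $e$ in $[A_0]_2$ is $g-\Phi(g)$, and hence $\Vert g-\Phi(g)\Vert_2\le\Vert e\Vert_2$. Put $d=\Phi(a)$ and $d'=\Phi(a')$, so that $\frac12\le d,d'\le2$. We have $\Phi(e)=d'd^{-1}-d'^{-1}d$, and therefore $d'^2-d^2=d'\Phi(e)d$. It follows that
$$\Vert d'-d\Vert_2^2\le\tau\big((d+d')(d'-d)^2\big)=\tau\big((d'^2-d^2)(d'-d)\big)\le4\Vert e\Vert_2\Vert d'-d\Vert_2.$$
Thus $\Vert\Phi(g)-1\Vert_2=\Vert(d'-d)d^{-1}\Vert_2\le8\Vert e\Vert_2$. Altogether,
$$\Vert a'-a\Vert_2\le2\Vert g-1\Vert_2\le18\Vert e\Vert_2\le72\Vert b-b'\Vert_2.$$
This gives both the uniqueness and the estimate.
\end{proof}

\begin{theorem}\label{sum}
Every closed superalgebra $B$ is the sum of $A$ and the $C^*$-algebra $B\cap B^*$. More precisely, if $x\in B$ and $\Vert x\Vert\le1/300$, then there is $h\in A^{-1}$ such that $x+h$ is a unitary in $B\cap B^*$.
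\end{theorem}

\begin{proof}
For $a\in\Omega$ put $b(a)=(1+xa)^*(1+xa)$. Since $\Vert xa\Vert\le1/150$, we have $\frac14\le b(a)\le4$, and
$$\Vert b(a)-b(a')\Vert_2\le3\Vert x\Vert\,\Vert a-a'\Vert_2,\qquad a,a'\in\Omega.$$
By Lemma \ref{lip}, the map $a\mapsto R(b(a))$ of $\Omega$ into itself has Lipschitz constant at most $216/300$. Let $a$ be its fixed point, and let $h=a^{-1}$. The equation $a^*a=(1+xa)^*(1+xa)$ says that
$$v=(1+xa)a^{-1}=x+h$$
is an isometry. Both $1+xa$ and $a^{-1}$ are invertible in $B$. Hence $v$ is unitary, and $v^*=v^{-1}\in B$.
\end{proof}

\section{A Chang--Marshall theorem for weak* Dirichlet algebras}

In this section $A$ is a weak* Dirichlet algebra. We identify $M$ with $C(X)$, and $\tau$ with a measure $m$ on $X$. Let $\Sp(B)$ denote the maximal ideal space of a closed superalgebra $B$. By (F2), every real function in $M$ is $\log|g|$ for some $g\in A^{-1}$. Consequently each $\varphi\in\Sp(A)$ has a unique representing measure $m_\varphi$ on $X$, and
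\begin{equation}\label{as}
\log|\varphi(g)|=\int\log|g|\,dm_\varphi,\qquad g\in A^{-1}
\end{equation}
(see \cite[Chapter II]{Gam}). Thus $\Sp(B)$ may be identified with the set of $\varphi\in\Sp(A)$ for which $m_\varphi$ is multiplicative on $B$. Let $H^2(\varphi)$ be the closure of $A$ in $L^2(m_\varphi)$. We apply $\varphi$ to rows and columns entrywise, and $|\cdot|$ denotes the Euclidean norm.

\begin{lemma}\label{spec}
A character $\varphi\in\Sp(A)$ belongs to $\Sp(B)$ if and only if $|\varphi(c)|=1$ for all $c\in\Col(B)$. In that case each function in $B$ agrees on the support of $m_\varphi$ with a function in $A$.
\end{lemma}

\begin{proof}
If $\varphi\in\Sp(B)$ then $|\varphi(c)|^2=\int c^*c\,dm_\varphi=1$. Conversely, $\int|c-\varphi(c)|^2\,dm_\varphi=1-|\varphi(c)|^2$, so that if $|\varphi(c)|=1$ then $c$ is constant on the support of $m_\varphi$. By Theorem \ref{douglas}(a) every $x\in B$ is of the form $c^*a$, and hence agrees there with $\varphi(c)^*a\in A$. It follows that $m_\varphi$ is multiplicative on $B$.
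\end{proof}

Our substitute for Green's formula is the following known form of Jensen's inequality (cf.\ \cite{GS}). We recall how it is obtained.

\begin{lemma}\label{psh}
Let $f\in A^N$, and let $U$ be a continuous plurisubharmonic function on an open set $O\subset\mathbb C^N$ which contains the joint spectrum $\{\varphi(f):\varphi\in\Sp(A)\}$. Then $U(\tau(f))\le\int U(f)\,dm$.
\end{lemma}

\begin{proof}
By the Arens--Calder\'on lemma \cite[Section III.5]{Gam}, we may adjoin finitely many elements of $A$ to $f$, so that the polynomial hull $K$ of the new joint spectrum projects into $O$. Thus $U$ may be regarded as a continuous plurisubharmonic function near $K$. A polynomially convex compact set has a basis of pseudoconvex neighborhoods. By Bremermann's approximation theorem (see \cite{GS}) and the Oka--Weil theorem, $U$ is therefore a uniform limit on $K$ of functions $\max_j\alpha_j\log|p_j|$, with finitely many constants $\alpha_j>0$ and polynomials $p_j$. For such functions the inequality follows from (F5).
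\end{proof}

The next lemma takes the place of the Carleson measure estimate in \cite{Ch}. The exponential weight in its proof is the one used in Uchiyama's lemma (see \cite{Nik}). For $q\in A$ set
$$v_q(\varphi)=\int|q|^2\,dm_\varphi-|\varphi(q)|^2,\qquad\varphi\in\Sp(A).$$
By \eqref{as}, this is a continuous function of $\varphi$.

\begin{lemma}\label{key}
Let $q\in A$ with $\Vert q\Vert\le1$, let $c\in A^n$ be an inner column, and let $0<\epsilon<1$. Suppose that $|\varphi(c)|\le\epsilon$ whenever $v_q(\varphi)\ge\epsilon$. Then $\dist(c\bar q,A^n)\le5\sqrt\epsilon$.
\end{lemma}

\begin{proof}
By (F1) and duality, it is enough to show that
$${\rm Re}\int\bar qF\,dm\le5\sqrt\epsilon$$
whenever $F=fc$ for a row $f$ with entries in $A_0$ and $\int|f|\,dm<1$. Choose $h,g\in A^{-1}$ with $|f|\le|h|$, $\int|h|\,dm\le1$, and $\log|g|=|q|^2$ on $X$. Since the row $f/h$ has norm at most one,
\begin{equation}\label{dom}
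|\varphi(F)|\le|\varphi(h)|\,|\varphi(c)|,\qquad\varphi\in\Sp(A).
\end{equation}

Let $K$ be the joint spectrum of $(q,F,h,g)$. On the set of $z\in\mathbb C^4$ with $z_3z_4\ne0$, which contains $K$, define
\begin{align*}
v&=\log|z_4|-|z_1|^2,\\
V&=3\epsilon|z_3|\,(e^{-v/\epsilon}+e^{-v}),\\
W&=3|z_3|\,(e^{-v/\epsilon}+\epsilon e^{-v}).
\end{align*}
By \eqref{as}, the value of $v$ at the point of $K$ given by $\varphi$ is $v_q(\varphi)\in[0,1]$. At points of $K$ where $v<\epsilon$ we have $W>|z_3|\ge|z_2|$, by \eqref{dom}. At the remaining points of $K$ we have $W>\epsilon|z_3|\ge|z_2|$, by \eqref{dom} and the hypothesis. Hence for all small $\sigma>0$ the function $\rho=(|z_2|^2+\sigma^2)^{1/2}$ satisfies $\rho<W$ on a neighborhood $O$ of $K$.

Write $L(u)=\sum_{j,k}\frac{\partial^2u}{\partial z_j\partial\bar z_k}\xi_j\bar\xi_k$ for the Levi form of a real function $u$. Then $L(e^u)\ge e^uL(u)$, and $L(\log|z_3|-v/\eta)=|\xi_1|^2/\eta$ for $\eta>0$. Taking $\eta=\epsilon$ and $\eta=1$ gives $L(V)\ge W|\xi_1|^2$. Also
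$$L(\rho)=\frac{|z_2|^2+2\sigma^2}{4\rho^3}|\xi_2|^2\ge\frac{|\xi_2|^2}{4\rho}.$$
Put $t=\sqrt{6\epsilon}$ and $U=t\rho+t^{-1}V-{\rm Re}(\bar z_1z_2)$. On $O$ we obtain
$$L(U)\ge\frac{t|\xi_2|^2}{4\rho}+\frac{\rho|\xi_1|^2}{t}-|\xi_1||\xi_2|\ge0.$$
Thus Lemma \ref{psh} applies to $U$. Since $\tau(F)=0$, the value of $U$ at the point given by $\tau$ is nonnegative. At the points given by $X$ we have $v=0$, and so $V=6\epsilon|h|$. Therefore
$${\rm Re}\int\bar qF\,dm\le t\int(|F|+\sigma)\,dm+\frac{6\epsilon}{t}\int|h|\,dm\le2\sqrt{6\epsilon}+t\sigma.$$
Letting $\sigma\to0$ finishes the proof.
\end{proof}

\begin{theorem}\label{CM}
Let $B$ be a closed superalgebra of a weak* Dirichlet algebra $A$, and let $x\in M$. The following are equivalent:
\begin{enumerate}
\item[(i)] $x\in B$.
\item[(ii)] For each $\varphi\in\Sp(B)$, $x$ agrees on the support of $m_\varphi$ with a function in $A$.
\item[(iii)] $x\in H^2(\varphi)$ for each $\varphi\in\Sp(B)$.
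\end{enumerate}
Consequently, for closed superalgebras $B_1$ and $B_2$, we have $B_1\subset B_2$ if and only if $\Sp(B_2)\subset\Sp(B_1)$.
\end{theorem}

\begin{proof}
Lemma \ref{spec} shows that (i) implies (ii), and (ii) clearly implies (iii). Let $B'$ be the set of $x\in M$ satisfying (iii). It is norm closed and contains $A$. If $x\in B'$ and $\varphi\in\Sp(B)$, then $xA\subset H^2(\varphi)$, and so $xH^2(\varphi)\subset H^2(\varphi)$. Thus $B'$ is a closed superalgebra. By Theorem \ref{douglas}(a), applied to $B'$, it suffices to prove that $\bar q\in B$ whenever $q\in A$, $\Vert q\Vert\le1$ and $\bar q\in B'$.

Let $\varphi\in\Sp(B)$. The identity $\int qy\,dm_\varphi=\varphi(q)\int y\,dm_\varphi$ extends from $y\in A$ to $y\in H^2(\varphi)$. Taking $y=\bar q$ gives $v_q(\varphi)=0$. So for $0<\epsilon<1$ the compact set $E=\{v_q\ge\epsilon\}$ is disjoint from $\Sp(B)$. By Lemma \ref{spec}, $E$ is covered by finitely many open sets $\{\varphi:|\varphi(c)|<1\}$ with $c\in\Col(B)$.

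If $c,c'\in\Col(B)$, then $c\otimes c'=(c_ic'_j)$ is in $\Col(B)$, and $|\varphi(c\otimes c')|=|\varphi(c)||\varphi(c')|$. Taking a high tensor power of the product of our finitely many columns, we obtain $c\in\Col(B)$ with $|\varphi(c)|\le\epsilon$ on $E$. By Lemma \ref{key} and Theorem \ref{douglas}(c), $\dist(\bar q,B)\le5\sqrt\epsilon$. Hence $\bar q\in B$.

The last assertion follows from the equivalence of (i) and (iii).
\end{proof}

\medskip

{\bf Remark.} It follows that $B\cap B^*$ consists exactly of the functions in $M$ which are constant on the support of $m_\varphi$ for every $\varphi\in\Sp(B)$. Indeed a real function in $H^2(\varphi)$ is constant. By Theorem \ref{sum}, $B$ is the sum of $A$ and this algebra of functions of `vanishing mean oscillation'.

\section{A noncommutative F.\ and R.\ Nevanlinna theorem}

We return to an arbitrary maximal subdiagonal algebra $A$. Our denominators will now be the elements of
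$$\Den=\{s\in A:\Delta(\Phi(s))>0\}.$$
In the antisymmetric case these are just the elements with $\tau(s)\ne0$. By (F3) and (F5), $\Den$ is a semigroup of invertible elements of $L_{\log}(M)$, and the \emph{Jensen defect}
$$\delta(s)=\log\Delta(s)-\log\Delta(\Phi(s))$$
is nonnegative, with $\delta(ss')=\delta(s)+\delta(s')$. On the disc, $\delta(s)$ is the sum of $\log(1/|z|)$ over the zeros of $s$, plus the mass of its singular measure.

We call $s\in\Den$ a \emph{right denominator} of $x\in L_{\log}(M)$ if $xs\in A$, and a \emph{left denominator} if $sx\in A$. Define
\begin{align*}
j(x)&=\inf\{\Delta(1+a+bx):a,b\in A_0\},\\
j'(x)&=\inf\{\Delta(1+a+xb):a,b\in A_0\}.
\end{align*}
If $x\in A$, then both numbers equal $1$ by Jensen's inequality. The next lemma produces a denominator from any positive lower bound. It uses the wandering vector method of Helson and Lowdenslager \cite{HeL}, in the noncommutative form found in \cite{BL3}.

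\begin{lemma}\label{wander}
Let $x\in L_{\log}(M)$ with $j(x)>0$. Then $x$ has a right denominator $s$ with $\delta(s)\le-\log j(x)$. We may choose $s$ so that $\Phi(s)\ge0$, and $s=(1+x^*x)^{-1/2}u^*$ for a unitary $u\in M$.
\end{lemma}

\begin{proof}
Put $y=(1+x^*x)^{-1/2}$ and $z=xy$. These are contractions in $M$, and $\Delta(y)>0$. Consider the subspaces
$$K=[Ay+Az]_2,\qquad K_0=[A_0y+A_0z]_2.$$
We have $A_0K\subset K_0$. Both subspaces are invariant under left multiplication by $\D$, and hence so is $K\ominus K_0$. Let $\omega$ be the orthogonal projection of $y$ onto $K\ominus K_0$.

For $a\in A_0$ we have $\tau(a\omega\omega^*)=\langle a\omega,\omega\rangle=0$. It follows that the selfadjoint element $\omega\omega^*-\Phi(\omega\omega^*)$ of $L^1(M)$ annihilates $A+A^*$, and so it is zero. Thus $k=(\omega\omega^*)^{1/2}$ lies in $L^2(\D)$.

By construction, $\omega$ is the limit in $L^2(M)$ of a sequence $(1+a_n+b_nx)y$ with $a_n,b_n\in A_0$. If $d\in\D$ is positive and invertible, with $\Delta(d)=1$, then (F3) gives
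$$\tau(dk^2)^{1/2}=\Vert d^{1/2}\omega\Vert_2=\lim_n\Vert d^{1/2}(1+a_n+b_nx)y\Vert_2\ge j(x)\Delta(y).$$
By (F4) we conclude that
\begin{equation}\label{low}
\Delta(k)\ge j(x)\Delta(y)>0.
\end{equation}
In particular $k$ has support $1$. In the polar decomposition $\omega=ku$ we therefore have $uu^*=1$, and since $M$ is finite, $u$ is unitary. If $e_n$ is the spectral projection of $k$ for $[1/n,\infty)$, then $e_nu=(e_nk^{-1})\omega\in K\ominus K_0$. Letting $n\to\infty$, we find that $u\in K\ominus K_0$.

Since $u\perp K_0$, we have $\tau(ayu^*)=\tau(azu^*)=0$ for all $a\in A_0$. By (F1), both $s=yu^*$ and $xs=zu^*$ belong to $A$. For $d\in\D$ the vector $d^*u$ lies in $K\ominus K_0$, and so
$$\tau(ds)=\langle y,d^*u\rangle=\langle\omega,d^*u\rangle=\tau(dk).$$
Hence $\Phi(s)=k$. As $\Delta(s)=\Delta(y)$, the result follows from \eqref{low}.
\end{proof}

\begin{theorem}\label{nev}
For $x\in L_{\log}(M)$ the following are equivalent:
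\begin{enumerate}
\item[(i)] $x=as^{-1}$ for some $a\in A$ and $s\in\Den$.
\item[(ii)] $x=t^{-1}b$ for some $b\in A$ and $t\in\Den$.
\item[(iii)] $j(x)>0$.
\end{enumerate}
Moreover $j(x)=j'(x)$. If the conditions hold, then
$$-\log j(x)=\min\{\delta(s):s\in\Den,\ xs\in A\}=\min\{\delta(t):t\in\Den,\ tx\in A\}.$$
\end{theorem}

\begin{proof}
Let $r(x)$ and $l(x)$ be the suprema of $e^{-\delta}$ over the right and the left denominators of $x$ respectively, the supremum of the empty set being $0$.

Let $t$ be a left denominator, and let $a,b\in A_0$. Consider the matrix
$$Z=\begin{bmatrix}1+a&-b\\tx&t\end{bmatrix}=\begin{bmatrix}1&-bt^{-1}\\0&1\end{bmatrix}\begin{bmatrix}1+a+bx&0\\tx&t\end{bmatrix}.$$
It belongs to $M_2(A)$, and its image under $\Phi$ is lower triangular, with diagonal entries $1$ and $\Phi(t)$. By (F3) and Jensen's inequality for $M_2(A)$,
$$\Delta(1+a+bx)\,\Delta(t)=\Delta_2(Z)\ge\Delta(\Phi(t)).$$
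Thus $l(x)\le j(x)$. Lemma \ref{wander} gives $j(x)\le r(x)$. Applying these two inequalities to the opposite algebra, we obtain $r(x)\le j'(x)\le l(x)$. Hence all four numbers are equal. When they are positive, the suprema are attained, by Lemma \ref{wander} for $A$ and for its opposite.
\end{proof}

We define the \emph{Nevanlinna class} $\Nev$ to be the set of operators satisfying these conditions. For $x\in\Nev$, the \emph{counting function} and the \emph{characteristic} are
$$N(x)=-\log j(x),\qquad T(x)=\tau(\log^+|x|)+N(x).$$
On the disc, $\Nev$ consists of the boundary values of the meromorphic functions of bounded type with no pole at the origin. A criterion in a similar spirit to (iii), for continuous functions on the circle and finitely many poles, is given in terms of the argument principle in \cite{Gl}.

\begin{corollary}\label{ore}
{\rm (The Ore condition)} Given $a\in A$ and $t\in\Den$, there are $b\in A$ and $s\in\Den$ with $as=tb$ and $\delta(s)\le\delta(t)$. The same holds with the order of the products reversed.
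\end{corollary}

\begin{proof}
Apply Theorem \ref{nev} to $t^{-1}a$, and to $at^{-1}$.
\end{proof}

\medskip

{\bf Remark.} Let $G$ be a left ordered group. The weak* closed span of $\{g:g\ge1\}$ is an antisymmetric maximal subdiagonal subalgebra $A$ of the group von Neumann algebra. Suppose that $G$ is free on two generators $g,h>1$. Then the equation $(1-g)s=(1-h)b$ has no nonzero solution in $\mathbb CG$, because $1-g$ and $1-h$ freely generate the augmentation ideal as a right module. By Corollary \ref{ore} it does have a solution in $A$, with $\tau(s)=\tau(b)\ne0$.

\begin{theorem}\label{fmt}
{\rm (Jensen's formula and the first main theorem)}
\begin{enumerate}
\item[(a)] $\Nev$ is a subalgebra of $L_{\log}(M)$. For $x,y\in\Nev$, both $N(x+y)$ and $N(xy)$ are at most $N(x)+N(y)$.
\item[(b)] $\Phi_{\vert A}$ extends uniquely to a homomorphism $\widetilde\Phi:\Nev\to L_{\log}(\D)$.
\item[(c)] An element $x\in\Nev$ is invertible in $\Nev$ if and only if $\Delta(\widetilde\Phi(x))>0$. In that case
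$$\log\Delta(x)=\log\Delta(\widetilde\Phi(x))+N(x^{-1})-N(x),$$
and $T(x^{-1})=T(x)-\log\Delta(\widetilde\Phi(x))$.
\end{enumerate}
In particular, if $A$ is antisymmetric then $\Nev$ is a local ring with residue field $\mathbb C$.
\end{theorem}

\begin{proof}
(a) Clearly $\Nev$ is closed under scalar multiples. A left denominator of $x$ is also a left denominator of $xa$, for any $a\in A$. Hence $xa\in\Nev$ and $N(xa)\le N(x)$. Choose a right denominator $s$ of $y$ with $\delta(s)=N(y)$. By Theorem \ref{nev}, the operators $xs$ and $x(ys)$ have right denominators $s'$ and $s''$, each with defect at most $N(x)$. Then $ss'$ is a right denominator of $x+y$, and $ss''$ is one of $xy$.

(b) Let $s$ be a right denominator and $t$ a left denominator of $x$. Applying $\Phi$ to the identity $t(xs)=(tx)s$ gives
$$\Phi(xs)\Phi(s)^{-1}=\Phi(t)^{-1}\Phi(tx).$$
This element of $L_{\log}(\D)$ therefore depends on neither $s$ nor $t$. We call it $\widetilde\Phi(x)$. Any homomorphism extending $\Phi_{\vert A}$ must be given by this formula. The map $\widetilde\Phi$ is linear, since by the proof of (a) any two elements of $\Nev$ have a common right denominator. For $a\in A$, the first expression shows that $\widetilde\Phi(ax)=\Phi(a)\widetilde\Phi(x)$, and the second that $\widetilde\Phi(xa)=\widetilde\Phi(x)\Phi(a)$. Now let $t$ be a left denominator of $x$, and $s$ a right denominator of $y$. Then
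$$\Phi(t)\widetilde\Phi(xy)\Phi(s)=\Phi(tx)\Phi(ys)=\Phi(t)\widetilde\Phi(x)\widetilde\Phi(y)\Phi(s),$$
so that $\widetilde\Phi$ is multiplicative.

(c) The condition is necessary by (b) and (F3). Suppose that it holds, and let $s$ be a right denominator of $x$. Since $\Phi(xs)=\widetilde\Phi(x)\Phi(s)$, we have $xs\in\Den$. Hence $x$ has the inverse $s(xs)^{-1}\in\Nev$. The map $s\mapsto xs$ is a bijection from the right denominators of $x$ onto those of $x^{-1}$, and
$$\delta(xs)=\delta(s)+\log\Delta(x)-\log\Delta(\widetilde\Phi(x)).$$
Taking minima gives the first formula. The second follows because $\log\Delta(x)=\tau(\log^+|x|)-\tau(\log^+|x^{-1}|)$.
\end{proof}

We note that on $M\cap\Nev$ the map $\widetilde\Phi$ need not agree with the conditional expectation. On the disc it is the value at the origin of the meromorphic extension.

The case $N(x)=0$ gives a converse to Jensen's inequality.

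\begin{corollary}
An element $x\in M$ belongs to $A$ if and only if $\Delta(1+a+bx)\ge1$ for all $a,b\in A_0$.
\end{corollary}

\begin{proof}
The condition is necessary by (F5). If it holds, then by Theorem \ref{nev} $x$ has a right denominator $s$ with $\Delta(s)=\Delta(\Phi(s))>0$. By \cite{BL4}, such an $s$ is outer, that is, $[sA]_2=H^2$. Hence $x\in[xsA]_2\subset H^2$, and so $x\in A$ by (F1).
\end{proof}

Our last result is a noncommutative form of the closure theorems of Khinchin--Ostrowski and Tumarkin for functions of bounded characteristic.

\begin{corollary}
Let $(x_n)$ be a sequence in $\Nev$ with $\sup_nT(x_n)<\infty$, which converges in measure to an operator $x$ affiliated with $M$. Then $x\in\Nev$.
\end{corollary}

\begin{proof}
Choose right denominators $s_n$ of $x_n$ as in Lemma \ref{wander}. Then $s_n$ and $a_n=x_ns_n$ are contractions in $A$, and $\Phi(s_n)\ge0$. Also
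$$-\log\Delta(\Phi(s_n))\le N(x_n)+\tfrac12\tau(\log(1+x_n^*x_n))\le T(x_n)+\tfrac12\log2.$$
Pass to a subnet along which $s_n\to s$ and $a_n\to a$ weak*. By (F4), $\Delta$ is weak* upper semicontinuous on $\D_+$. Therefore $s\in\Den$.

Put $y_n=(1+x_nx_n^*)^{-1}$ and $y=(1+xx^*)^{-1}$. Since $y_n-y=y_n(xx^*-x_nx_n^*)y$, we have $y_n\to y$ and $y_nx_n\to yx$ in measure. All of these operators are contractions, so the convergence also holds in $L^2(M)$. We may therefore pass to the weak* limit in the identity $(y_nx_n)s_n=y_na_n$, and we obtain $yxs=ya$. As $y$ is injective, $x=as^{-1}\in\Nev$.
\end{proof}

\end{document}
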